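\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{xspace}

\newcommand{\eps}{\varepsilon}
\newcommand{\DIP}{\textsc{DynIP}\xspace}
\newcommand{\DHD}{\textsc{DynHD}\xspace}
\newcommand{\DEM}{\textsc{DynEM}\xspace}
\newcommand{\OMv}{\textsc{OMv}\xspace}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\wt}{\mathrm{wt}}

\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Dynamic data structures on long strings are equivalent to\\ online matrix-vector multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A text of length $n$ and a pattern of length $m$ change one letter at a time, and a query asks for their inner product or Hamming distance at a given alignment, or whether they match there in the presence of wildcards. Lazy rebuilding takes about $\sqrt{n}$ time per operation, and a polynomial improvement is known to imply one for online matrix-vector multiplication. We prove a converse for texts that are polynomially longer than the pattern. For $m = n^{\alpha}$ with any fixed $1/2 \le \alpha < 1$, inner product and Hamming distance over a fixed alphabet admit $O(n^{1/2-\eps})$ time for some $\eps>0$ if and only if online matrix-vector multiplication over the integers is truly subcubic. We also show unconditionally that lazy rebuilding is not optimal: these two problems and matching with wildcards can be solved in $O(\sqrt{n}/\log^{c} n)$ amortised time for every constant $c$. The case $n = O(m)$ remains open.
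\end{abstract}

\section{Introduction}
A conditional lower bound says that a problem is at least as hard as some benchmark. It leaves open whether the benchmark is the only obstacle. This question has become more pressing now that the 3SUM and APSP hypotheses have been refuted~\cite{AV:2026}. When a hypothesis falls, problems equivalent to it gain faster algorithms, while problems that were merely hard under it gain nothing. For dynamic problems the main benchmark is online matrix-vector multiplication (\OMv)~\cite{HKNS:2015}.

We take up this question for the string problems introduced by Clifford, Gr\o nlund, Larsen and Starikovskaya~\cite{CGLS:2018}.

\begin{problem}
Maintain a text $T[0,\dots,n-1]$ and a pattern $P[0,\dots,m-1]$. An update replaces one letter of either string. A query is a position $0 \le i \le n-m$ and its answer is $f(P, T[i,\dots,i+m-1])$.
\end{problem}

In \DIP the letters are polynomially bounded integers and $f$ is the inner product. In \DHD, $f$ is the Hamming distance. In \DEM the strings may contain wildcards and $f$ tells whether they match. The lazy rebuilding theorem of~\cite{CGLS:2018}, applied with the FFT, solves \DIP, \DEM, and \DHD over a fixed alphabet in $O(\sqrt{n \log m})$ time per operation. The reductions in the same paper show that, for $m \ge \sqrt{n}$, time $O(n^{1/2-\eps})$ would refute the \OMv conjecture. For shorter patterns a query can simply be evaluated in $O(m)$ time.

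Our main result reverses these reductions. In \OMv we are given an $r \times r$ matrix $M$ with entries in $\{0,1\}$ and then $r$ vectors $v \in \{0,1\}^r$, and must return each product $Mv$ before the next vector arrives. We speak of \emph{counting}, \emph{parity} and \emph{Boolean} \OMv when the product is over the integers, over $\FF_2$ and over the Boolean semiring. Theorem~\ref{thm:equiv} shows that for $m = \lceil n^{\alpha} \rceil$, with any fixed $1/2 \le \alpha < 1$, \DIP and \DHD can be solved in $O(n^{1/2-\eps})$ time for some $\eps>0$ \emph{exactly when} counting \OMv can be solved in $O(r^{3-\eps})$ time for some $\eps>0$. The problems modulo $2$ are equivalent to parity \OMv in the same way, and \DEM lies between the Boolean and the counting versions. In particular, for each of the equivalent problems the exponent $1/2$ is either optimal for all these values of $\alpha$ or for none of them.

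The reduction also transfers savings that are less than polynomial. We supply it with a table-based algorithm for matrix-vector products and obtain, in Theorem~\ref{thm:uncond}, deterministic data structures with $O(\sqrt{n}/\log^c n)$ time per operation for every constant $c$, whenever $m \le n^{1-\Omega(1)}$. We know of no earlier superpolylogarithmic improvement on lazy rebuilding for these problems. Table~\ref{t:summary} collects the results.

It is not obvious how an \OMv algorithm could help. The expensive step of lazy rebuilding is a convolution, which already takes near-linear time, so we have to replace it by something that does not even read most of the stored text. We first use the non-rigidity of the Fourier transform to answer queries from a \emph{summary} of the convolution of size much less than $n$. Computing the summary amounts to multiplying tall matrices, which depend only on the text, by small matrices, which depend only on the pattern. We then run a rectangular matrix multiplication algorithm on these products but stop its recursion early. What remains are products of fixed dense matrices with single vectors, of total volume only slightly above $n$, and here any saving for \OMv applies.

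The matrices are tall because one pattern is compared with many blocks of the text. We do not know how to do without this, and our results do not cover $n = O(m)$, the setting in which the $m^{1/2}$ bounds of~\cite{CGLS:2018} are stated. Our bounds are amortised and their constants are very large.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|c|c|l|}
\hline
Problem & Alphabet & Previous~\cite{CGLS:2018} & This paper & Time $O(n^{1/2-\eps})$ versus subcubic \OMv\\
\hline
\DIP & polynomial & $O(\sqrt{n\log m})$ & $O(\sqrt{n}/\log^c n)$ & equivalent to counting \OMv\\
\DIP mod $2$ & $\{0,1\}$ & $O(\sqrt{n\log m})$ & $O(\sqrt{n}/\log^c n)$ & equivalent to parity \OMv\\
\hline
\DHD & constant & $O(\sqrt{n\log m})$ & $O(\sqrt{n}/\log^c n)$ & equivalent to counting \OMv\\
\DHD mod $2$ & $\{0,1,2\}$ & $O(\sqrt{n\log m})$ & $O(\sqrt{n}/\log^c n)$ & equivalent to parity \OMv\\
\hline
\DEM & polynomial & $O(\sqrt{n\log m})$ & $O(\sqrt{n}/\log^c n)$ & between Boolean and counting \OMv\\
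\hline
\end{tabular}
\caption{Time per operation for $m=\lceil n^{\alpha}\rceil$, where $1/2\le\alpha<1$ is fixed and $c$ is an arbitrary constant. The earlier bounds are worst case and the new ones are amortised.}\label{t:summary}
\end{table}

\section{Related work}
Square-root bounds for dynamic convolution go back to Reif and Tate~\cite{RT:1997}, and Frandsen, Hansen and Miltersen~\cite{FHM:2001} proved lower bounds of the same order in algebraic models. For strings, Clifford, Gawrychowski, Kociumaka, Martin and Uzna\'nski~\cite{CGKMU:2022} studied Hamming distances up to a threshold and improved the bound of~\cite{CGLS:2018} for large alphabets, which we do not consider for \DHD. Unconditional cell-probe lower bounds remain polylogarithmic; see Ko~\cite{Ko:2026} for recent progress.

For Boolean \OMv, Larsen and Williams~\cite{LW:2017} save a factor $2^{\Omega(\sqrt{\log r})}$. Their method depends on the Boolean semiring and cannot be used after a Fourier transform. Over finite semirings Williams~\cite{Williams:2007} saves a factor of order $\log^2 r$ by tabulation, which is less than the overhead of our reduction. This is why Section~\ref{sec:uncond} develops its own algorithm. Alman and Vassilevska Williams~\cite{AV:2026} refuted some hinted variants of the \OMv conjecture, but not the conjecture itself.

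The work closest to ours in technique is the recent $O(n^{3/2-\eps})$ time algorithm of Fischer, Jin, Polak and Uzna\'nski~\cite{FJPU:2026} for static text-to-pattern Hamming distances. They speed up a sum of many sparse convolutions by combining the non-rigidity of Kronecker products~\cite{AW:2017,DL:2020,Alman:2021,Kivva:2021} with rectangular matrix multiplication. We follow this outline. The treatment of carries in Lemma~\ref{lem:carries} and the telescoping sum~\eqref{eq:telescope} are theirs. In their setting the saving comes from knowing many convolutions at once. In ours the convolutions arrive online, matrix multiplication by itself saves nothing, and its role is to expose matrix-vector products.

\section{Upper bounds for \DIP, \DHD and \DEM from matrix-vector products}\label{sec:upper}
We work in the word RAM with $\Theta(\log n)$-bit words. A data structure has \emph{amortised time} $t$ if its initialisation and the first $q$ operations take $n^{O(1)} + O(qt)$ time in total. The notation $\Ot$ hides a power of $\log n$ whose exponent is an absolute constant; multiplicative constants may depend on any parameter declared to be fixed. We write $[k] = \{0,\dots,k-1\}$ and use $\circ$ for the entrywise product of vectors.

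The following definition covers both sources of fast products that we will use.

\begin{definition}
Let $a \ge r \ge g \ge 1$. An \emph{$(a,r,g,\Lambda)$-multiplier} is given a matrix $M \in \{0,1\}^{a\times r}$ and then a sequence of vectors $v\in\{0,1\}^r$. It returns each integer product $Mv$ before receiving the next vector, and spends $O(\Lambda + q\cdot ar/g)$ time on $M$ and the first $q$ vectors. A \emph{parity} multiplier returns the products modulo $2$.
\end{definition}

\begin{theorem}\label{thm:transfer}
For all fixed $0<\eta,\gamma \le 1$ there is a $\sigma>0$ with the following property. Suppose that for each $n$ we have an $(a,r,g,\Lambda)$-multiplier with $a,\Lambda \le n^{\sigma}$ and $g \ge r^{\gamma}$. Then for $m \le n^{1-\eta}$, \DIP can be solved in $\Ot(\sqrt{n}/g^{1/4})$ amortised time, with an additive term of $O(n^{1+\eta})$ for initialisation. A parity multiplier gives the same bounds for \DIP modulo $2$.
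\end{theorem}

The proof uses two known results. The first is due to Alman~\cite{Alman:2021} and Kivva~\cite{Kivva:2021}; we use the form given in~\cite[Lemma~3.1]{FJPU:2026}.

\begin{lemma}[\cite{Alman:2021,Kivva:2021,FJPU:2026}]\label{lem:nonrigid}
There is an absolute constant $c_1$ such that for every $p \ge 2$ there are $0<\zeta<1$ and $e_0$ with the following property. Let $E$ be a $p\times p$ matrix over a field, let $e \ge e_0$ and put $b = p^e$. Using $O(b^3)$ field operations we can write $E^{\otimes e} = S + UV$, where each row of $S$ has at most $2^{c_1 e}$ non-zero entries, and $U$ has $\rho$ columns and $V$ has $\rho$ rows for some $\rho \le b^{1-\zeta}$.
\end{lemma}

\begin{lemma}[\cite{LR:1983}]\label{lem:rect}
Let the field be $\mathbb{Q}$ or $\FF_2$. For every $\delta>0$ there are integers $h \ge 2$ and $\kappa\ge 1$ and a bilinear algorithm that multiplies an $h^{\kappa}\times h$ matrix by an $h\times h$ matrix with at most $h^{\kappa+1+\delta}$ multiplications.
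\end{lemma}

\paragraph{Parameters.} Choose an odd prime $p$ with $2^{c_1+3} \le p^{\eta/8}$ and take $\zeta, e_0$ from Lemma~\ref{lem:nonrigid}. Put $\delta = \gamma\zeta/2$ and take $h,\kappa$ from Lemma~\ref{lem:rect}. All of these are constants. Next, let
\begin{itemize}
\item $b = p^e$ be the least power of $p$ with $e \ge e_0$ and $b^{\zeta} \ge hr$;
\item $H$ be the least power of $h$ with $H \ge b^{1-\zeta}$, and $K = H^{\kappa} a$;
\item $N = b^k = p^d$ be the least power of $b$ with $N \ge 2n^{1-\eta}$.
\end{itemize}
Since $b = O(r^{1/\zeta})$, we have
\begin{equation}\label{eq:par1}
\rho \le H \le b/r \qquad\text{and}\qquad H^{\delta} = O(r^{\gamma/2}) = O(\sqrt{g}).
\end{equation}
Both $b$ and $K$ are bounded by polynomials in $a$. We choose $\sigma$ so small that, for large $n$,
\begin{equation}\label{eq:par2}
b,\ K,\ \Lambda \le n^{\eta/16}. \qquad\text{Then}\qquad KN = O(n^{1-7\eta/8}) \qquad\text{and}\qquad 8^d\, 2^{c_1 d} \le N^{\eta/8} \le n^{\eta/8}.
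\end{equation}

We compute in a field $\FF$ that contains a primitive $p$-th root of unity $\omega$. For \DIP modulo $2$ this is a fixed extension of $\FF_2$. For exact \DIP we run one copy of the data structure over $\FF_\ell$ for each of $O(\log n)$ primes $\ell = O(\log n)$, and recover the answer by Chinese remaindering. We use primes $\ell \equiv 1 \pmod p$ that divide no denominator in the algorithm of Lemma~\ref{lem:rect}. There are enough of them by the prime number theorem for arithmetic progressions. In either case, expanding field elements in binary turns a product of an $a\times r$ matrix and a vector over $\FF$ into $\Ot(1)$ products for the multiplier.

\subsection{Removing carries}
Lemma~\ref{lem:nonrigid} applies to the Fourier transform of $\ZZ_p^d$, so we have to replace addition of integers by addition of base $p$ digits without carries. Padding the digits would enlarge the transform by more than we are going to save. The next lemma leaves its size unchanged. The construction is from~\cite[Section~4.2]{FJPU:2026}, and we include a proof of the form we need.

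\begin{lemma}\label{lem:carries}
There are $O(d^2)$ triples $(A,B,C)$ of matrices over $\FF$, with rows indexed by $\ZZ_p^d$ and columns by $[N]$, such that for every $W \in \FF^{N}$ and all $x,y \in [N]$ with $x+y<N$,
\[
W[x+y] = \sum_{(A,B,C)}\ \sum_{x',y' \in \ZZ_p^d} A[x',x]\, B[y',y]\, (CW)[x'+y'].
\]
Each column of these matrices has at most $8^d$ non-zero entries, which can be listed in $\Ot(8^d)$ time.
\end{lemma}
\begin{proof}
Identify $x \in [N]$ with its digit vector $(x_0,\dots,x_{d-1})$, and write $|\cdot|$ for the sum of the entries of a vector. Let $\mathcal{C}$ be the set of non-negative integer vectors $c = (c_0,\dots,c_d)$ with $c_0=c_d=0$ and $|c| \le 2d$. It has at most $\binom{3d}{d} \le 8^d$ elements. For $u \in \ZZ^d$ and $c\in\mathcal{C}$ put
\[
\wt(u,c) = \prod_{i=0}^{d-1} \binom{(u_i+c_i)/p}{c_{i+1}}.
\]
These generalised binomial coefficients lie in $\ZZ[1/p]$, because a binomial coefficient of an $\ell$-adic integer is an $\ell$-adic integer for every prime $\ell$. They therefore define elements of $\FF$.

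Fix $x,y,z\in[N]$. Consider the sum of $\wt(x,c)\,\wt(y,c')\,\wt(-z,c'')$ over all $c,c',c''\in\mathcal{C}$ whose total $s = c+c'+c''$ satisfies
\begin{equation}\label{eq:carry}
x_i+y_i+s_i \equiv z_i \pmod p \ \text{ for all } i \in [d], \qquad |x|+|y|-|z| = (p-1)|s|.
\end{equation}
We claim that this sum is $1$ if $x+y=z$ and $0$ otherwise.

Fix a total $s$ satisfying~\eqref{eq:carry}. Then $|s| \le 2d$, so every way of splitting $s$ into three non-negative vectors occurs in the sum. Put $o_i = (x_i+y_i+s_i-z_i)/p$. The upper arguments of the three binomial coefficients with index $i$ add up to $o_i$, however $s_i$ is split. We sum over the splittings of $s_{d-1}$, then over those of $s_{d-2}$, and so on. Vandermonde's identity applies at each step and gives $\prod_{i\in[d]} \binom{o_i}{s_{i+1}}$. By~\eqref{eq:carry}, each $o_i$ is an integer greater than $-1$, and $\sum_i o_i = |s| = \sum_i s_{i+1}$. The product is therefore $1$ if $o_i = s_{i+1}$ for all $i$, and otherwise it is $0$, since then $o_i<s_{i+1}$ for some $i$. The equations $o_i=s_{i+1}$ say that $x+y=z$ and that $s$ is the vector of carries of this addition. That vector is unique and satisfies~\eqref{eq:carry}, which proves the claim.

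For an integer $j$, let $A_j[x',x]$ be the sum of $\wt(x,c)$ over the $c\in\mathcal{C}$ with $x'_i \equiv x_i+c_i \pmod p$ for all $i\in[d]$ and $|x|-(p-1)|c| = j$. Let $C_j[z',z]$ be the sum of $\wt(-z,c)$ over the $c\in\mathcal{C}$ with $z'_i \equiv z_i-c_i \pmod p$ for all $i\in[d]$ and $|z|+(p-1)|c| = j$. Only $O(d)$ of the matrices $A_j$ are non-zero. Multiplying the claim by $W[z]$ and summing over $z$ gives the lemma with the triples $(A_j,A_{j'},C_{j+j'})$.
\end{proof}

\subsection{Multiplying a fixed tall matrix by a small matrix}
The multiplier is used in one place only. The bound below is smaller than the number of entries of the fixed matrix, even though that matrix is multiplied by $H$ vectors at once.

\begin{lemma}\label{lem:tall}
Given $M \in \FF^{K\times b}$ and then $q$ matrices $X \in \FF^{b\times H}$ one at a time, we can return the products $MX$ online in $\Ot(Kb^2\Lambda + q\cdot Kb/\sqrt{g})$ total time.
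\end{lemma}
\begin{proof}
Put $b' = \lceil b/H\rceil$, so that $b' \ge r$ by~\eqref{eq:par1} and $Hb' \le 2b$. After padding with zeros, view $M$ as an $H^{\kappa}\times H$ array of blocks of size $a\times b'$, and view $X$ as an $H\times H$ array of blocks of size $b'\times 1$.

Apply the $(\log_h H)$-th tensor power of the algorithm of Lemma~\ref{lem:rect} to these arrays. It forms $R \le H^{\kappa+1+\delta}$ linear combinations $M_1,\dots,M_R$ of the blocks of $M$, and $R$ linear combinations $v_1,\dots,v_R$ of the blocks of $X$. The blocks of $MX$ are linear combinations of the products $M_iv_i$. Each of the three linear maps is a Kronecker power of a fixed matrix. Applied one factor at a time, it costs $\Ot(R)$ additions and scalings of blocks.

The matrices $M_i$ do not depend on $X$. We compute them once, cut each into $\lceil b'/r\rceil$ pieces of size $a\times r$, and give the pieces to separate copies of the multiplier. Note that
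\[
R\,a\,b' \le H^{\kappa+1+\delta}\cdot a\cdot 2b/H = 2KbH^{\delta}.
\]
As $H^{\delta} \le b$, computing the $M_i$ and paying the term $\Lambda$ of every copy takes $\Ot(Kb^2\Lambda)$ time. For each $X$ the multipliers use a further $\Ot(Rab'/g)$ time. Forming the $v_i$ and combining the products takes $\Ot(R(a+b'))$ time, which is within the same bound because $a,b' \ge r \ge g$. Finally, $Rab'/g = O(Kb/\sqrt{g})$ by~\eqref{eq:par1}.
\end{proof}

\subsection{The data structure}
\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Pad the pattern with zeros to length $m' = \lfloor N/2\rfloor \ge m$, and regard the text as followed by zeros. The $t$-th \emph{block} of the text is the vector $T_t[z] = T[tm'+z]$ for $z\in[2m']$, padded with zeros to length $N$. A query at position $tm'+y$ with $y\in[m']$ asks for $\sum_x P[x]\,T_t[x+y]$. We divide the blocks into \emph{groups} of $K$ consecutive blocks. There are $O(n/(KN))$ groups, and each letter of the text belongs to at most two of them.

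We keep a snapshot $\bar P$ of the pattern and, for each group, a snapshot $\bar T$ of the part of the text that it covers. We first explain how to answer queries about the snapshots.

\medskip\noindent\emph{Summaries.} Let $F[u,f] = \omega^{\langle u,f\rangle}$, for $u,f\in\ZZ_p^d$, be the Fourier matrix. For each triple $(A,B,C)$ of Lemma~\ref{lem:carries} and each block $t$ we store
\[
\pi = FA\bar P \qquad\text{and}\qquad \tau_t = F^{-1}C\bar T_t .
\]
Since $(C\bar T_t)[x'+y'] = \sum_f F[x',f]F[y',f]\,\tau_t[f]$, Lemma~\ref{lem:carries} gives
\begin{equation}\label{eq:query}
\sum_x \bar P[x]\,\bar T_t[x+y] = \sum_{(A,B,C)}\ \sum_{y'} B[y',y]\cdot \big(F(\tau_t\circ\pi)\big)[y'].
\end{equation}
We have $F = F_b^{\otimes k}$, where $F_b$ is the Fourier matrix of $\ZZ_p^e$. Lemma~\ref{lem:nonrigid} gives $F_b = S+UV$, and hence
\begin{equation}\label{eq:telescope}
F = S^{\otimes k} + \sum_{j=1}^{k} F_b^{\otimes (j-1)}\otimes UV\otimes S^{\otimes (k-j)},
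\end{equation}
because the $j$-th summand equals $F_b^{\otimes j}\otimes S^{\otimes(k-j)} - F_b^{\otimes (j-1)}\otimes S^{\otimes(k-j+1)}$. For each triple, each block $t$ and each $1\le j\le k$ we store the \emph{summary}
\[
w_{t,j} = \big(F_b^{\otimes(j-1)}\otimes V\otimes I^{\otimes(k-j)}\big)(\tau_t\circ\pi),
\]
where $I$ is the $b\times b$ identity matrix. A summary has $N\rho/b \le N/g$ entries. By~\eqref{eq:telescope},
\[
F(\tau_t\circ\pi) = S^{\otimes k}(\tau_t\circ\pi) + \sum_{j=1}^{k}\big(I^{\otimes(j-1)}\otimes U\otimes S^{\otimes(k-j)}\big)\,w_{t,j}.
\]
Each row of the matrices on the right has at most $b\,2^{c_1d}$ non-zero entries, and an entry of $\tau_t\circ\pi$ can be computed when it is needed. We can therefore evaluate~\eqref{eq:query} in $\Ot(8^d\, b\, 2^{c_1d}) = O(n^{1/4})$ time, by~\eqref{eq:par2}.

\medskip\noindent\emph{Computing the summaries of a group.} Fix a triple and an index $j$, and write each $f\in\ZZ_p^d$ as a $k$-tuple of elements of $\ZZ_p^e$. Fix the $k-1$ components other than the $j$-th, and let $f(u)$ be the tuple whose $j$-th component is $u$. Define
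\[
M[t,u] = \tau_t[f(u)] \qquad\text{and}\qquad X[u,\lambda] = \pi[f(u)]\,V[\lambda,u],
\]
where $t$ ranges over the $K$ blocks of the group and $\lambda\in[\rho]$. The matrix $M$ depends only on the text snapshot, and we keep it in an instance of Lemma~\ref{lem:tall}. The matrix $X$ has $\rho \le H$ columns and takes $O(bH) = O(Kb/g)$ time to write down.

Over the $N/b$ choices of the fixed components, the products $MX$ contain all entries of the vectors $(I^{\otimes(j-1)}\otimes V\otimes I^{\otimes(k-j)})(\tau_t\circ\pi)$. Applying the FFT to the first $j-1$ components of these short vectors yields the $w_{t,j}$. Thus, given $\pi$, all summaries of the group can be computed in $\Ot(KN/\sqrt{g})$ time. This excludes the first term in the bound of Lemma~\ref{lem:tall}, which we pay when an instance is created.

\medskip\noindent\emph{Renewing a snapshot.} To renew $\bar P$ we recompute the vectors $\pi$ in $\Ot(8^dN)$ time, and then the summaries of all groups. By~\eqref{eq:par2} this takes $\Ot(n/\sqrt{g})$ time.

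To renew $\bar T$ for one group we recompute its vectors $\tau_t$, create new instances of Lemma~\ref{lem:tall} for its matrices $M$, and recompute its summaries. By~\eqref{eq:par2} this takes
\[
\Ot\big(KN(8^d + b\Lambda)\big) = \Ot(n^{1-3\eta/4}) = \Ot(n/\sqrt{g})
\]
time. Initialising all groups in this way takes $\Ot(n(8^d+b\Lambda)) = O(n^{1+\eta})$ time.

\medskip\noindent\emph{Updates and queries.} Put $\beta = \lceil \sqrt{n}/g^{1/4}\rceil$. We store the current strings and, for each snapshot, the list of positions updated since it was taken. When a list reaches length $\beta$ we renew that snapshot and empty the list. An update affects at most two lists, so its amortised cost is $\Ot(n/(\beta\sqrt{g})) = \Ot(\beta)$.

For a query at position $i$ we take $\bar T$ from the group of block $\lfloor i/m'\rfloor$ and use
\[
\sum_x P[x]\,T[i+x] = \sum_x \bar P[x]\,\bar T[i+x] + \sum_x \big(P[x]-\bar P[x]\big)\,T[i+x] + \sum_x \bar P[x]\,\big(T[i+x]-\bar T[i+x]\big).
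\]
The first sum on the right is~\eqref{eq:query}. The other two are read off the two lists in $O(\beta)$ time. Since $\beta \ge n^{1/4}$, a query takes $\Ot(\beta)$ time.
\end{proof}

The other string problems reduce to \DIP in the usual way.

\begin{corollary}\label{cor:strings}
The bounds of Theorem~\ref{thm:transfer} also hold for \DHD over a fixed alphabet and for \DEM over polynomial-size alphabets. With a parity multiplier they hold for \DHD modulo $2$ over a fixed alphabet.
\end{corollary}
\begin{proof}
For \DHD keep one instance of \DIP for each letter, on the indicator vectors of that letter in $P$ and $T$. The Hamming distance is $m$ minus the sum of the answers, and this remains true modulo $2$. For \DEM write the wildcard as $0$ and the other letters as positive integers. As in~\cite{CC:2007}, the strings match at position $i$ exactly when $\sum_x P[x]\,T[i+x]\,(P[x]-T[i+x])^2 = 0$. Expanding the square gives three instances of \DIP.
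\end{proof}

\section{Unconditional upper bounds}\label{sec:uncond}
We now construct multipliers that gain any fixed power of $\log n$. A table indexed by the contents of a piece of the vector gains only a factor equal to the length of the piece, which is at most logarithmic. We will instead index tables by a short hash of the piece, using different hash functions for different rows of the matrix. The information that the hash loses is restored by a correction of low rank.

To be able to repeat this step we work with a more general problem. Let $\FF$ be a prime field of odd order, let $G = \FF_2^{D}$, and let $\Phi$ be a list of characters $\chi\colon G\to\{-1,1\}$. A \emph{character sum} with row set $\Omega$ and $s$ slots is given by coefficients $M[y,j,\chi]\in\FF$ for $y\in\Omega$, $j\in[s]$ and $\chi\in\Phi$. Its input is $x_0,\dots,x_{s-1}\in G$, and its value is the vector
\[
\Big(\sum_{j\in[s]}\sum_{\chi\in\Phi} M[y,j,\chi]\,\chi(x_j)\Big)_{y\in\Omega}.
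\]
The coefficients may be preprocessed. Every table in this section has size $n^{o(1)}$, so an index into it fits in a word.

The correction uses a matrix with unit diagonal, prescribed zeros and low rank. Such matrices are familiar from index coding~\cite{BBJK:2011}, and the construction below is a standard use of the polynomial method in the style of Frankl and Wilson~\cite{FW:1981}.

\begin{lemma}\label{lem:gamma}
Let $e$ be an even integer with $0<e<|\FF|$ and let $Z = [16]^e$. There is a matrix $\Gamma\in\FF^{Z\times Z}$ of rank at most $8^e$ such that $\Gamma[u,u]=1$ for all $u$, and $\Gamma[u,z]=0$ whenever the Hamming distance of $u$ and $z$ is even and positive.
\end{lemma}
\begin{proof}
Put $\Gamma[u,z] = \prod_{i=1}^{e/2}\big(1-\mathrm{Ham}(u,z)/(2i)\big)$. The diagonal and the zeros are as required. Each column, as a function of $u$, is a linear combination of functions that depend on at most $e/2$ coordinates of $u$. The rank is therefore at most $\binom{e}{e/2}16^{e/2} \le 8^e$.
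\end{proof}

The next lemma divides the number of slots by $L$. The length of the input to a slot grows only by a factor $16e$, independently of $L$.

\begin{lemma}\label{lem:step}
Let $e$ and $Z$ be as in Lemma~\ref{lem:gamma}. Consider a character sum whose row set is $\Omega = Z^L\times\Omega'$ and whose number of slots $s$ is divisible by $L$. There are character sums $\mathcal{S}_w$ for $w\in Z^L$, each with row set $\Omega'$, $s/L$ slots, group $\FF_2^{16eD}$ and at most $16^eL|\Phi|$ characters, such that the given sum can be evaluated by one evaluation of each $\mathcal{S}_w$ and a further
\[
O\Big(|\Omega|\cdot\big(2^{-e}\,|\Phi|\,s + 2^{20e}L\big) + |Z|^L\cdot s\,|\Phi|\,eD\Big)
\]
time. The preprocessing takes time polynomial in $|\Omega|$, $s$, $|\Phi|$ and $D$.
\end{lemma}
\begin{proof}
Divide the slots into bundles of $L$. Consider a bundle with inputs $x_0,\dots,x_{L-1}$. For $w = (w_0,\dots,w_{L-1})\in Z^L$, its hash $X(w)\in G^{[e]\times[16]}$ is defined by
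\[
X(w)_{c,l} = \sum_{j\in[L]\,:\ (w_j)_c = l} x_j .
\]
This will be the input to the corresponding slot of $\mathcal{S}_w$.

Fix a slot $j$ of the bundle, a character $\chi\in\Phi$, an element $y'\in\Omega'$, and the components $w_{-j}$ of $w$ other than $w_j$. Let $u = w_j$ range over $Z$, and let $\mu[u]$ be the coefficient of this slot and character in row $(w,y')$. We have to add the vector $\chi(x_j)\,\mu$ to these $|Z|$ rows of the output.

Let $Y$ be the hash of the bundle with $x_j$ replaced by $0$. It does not depend on $u$, and $X(w)$ is obtained from it by adding $x_j$ to the entries $(c,u_c)$ for $c\in[e]$. Define the sign pattern $\varphi\in\{-1,1\}^{[e]\times[16]}$ by $\varphi_{c,l} = \chi(Y_{c,l})$. Let $\Delta_\varphi$ be the diagonal matrix with $\Delta_\varphi[u,u] = \prod_c\varphi_{c,u_c}$, and put
\[
Q = \chi(x_j)\,\Delta_\varphi\,\Gamma\,\Delta_\varphi .
\]
Every diagonal entry of $Q$ is $\chi(x_j)$. Suppose that $z\ne u$ and $\Gamma[u,z]\ne0$. Then the set $J = \{c : u_c\ne z_c\}$ has odd size, so $\chi(x_j) = \chi(x_j)^{|J|}$ and
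\[
Q[u,z] = \Gamma[u,z]\prod_{c\in J}\chi\big(x_j+Y_{c,u_c}+Y_{c,z_c}\big) = \Gamma[u,z]\cdot\chi_{u,z}(X(w)),
\]
where $\chi_{u,z}(X) = \chi\big(\sum_{c\in J}(X_{c,u_c}+X_{c,z_c})\big)$ is a character of $G^{[e]\times[16]}$. Consequently
\begin{equation}\label{eq:step}
\chi(x_j)\,\mu[u] = (Q\mu)[u] - \sum_{z\ne u}\Gamma[u,z]\,\mu[z]\cdot\chi_{u,z}(X(w)).
\end{equation}
The last sum involves the input only through the hash that belongs to its own row. Collecting these sums, with their minus signs, over all slots and characters defines $\mathcal{S}_w$. For a given $w$, the characters that occur are indexed by $j\in[L]$, $\chi\in\Phi$ and $z\in Z$.

It remains to add up the vectors $Q\mu$. Write $\Gamma = \Gamma_1\Gamma_2$ with inner dimension $8^e$. During preprocessing we store $\Gamma_2\Delta_\varphi\mu$ for every vector $\mu$ above and all $2^{16e}$ patterns $\varphi$. During an evaluation we keep an accumulator in $\FF^{8^e}$ for each tuple $(j,w_{-j},y',\varphi)$ with $j\in[L]$. All bundles and characters share these accumulators. For each vector $\mu$ we look up $\Gamma_2\Delta_\varphi\mu$ for the actual pattern $\varphi$, multiply it by $\chi(x_j)$ and add it to its accumulator. There are $s\,|\Phi|\,|\Omega|/16^e$ vectors $\mu$, so this takes $O(2^{-e}|\Phi|\,s\,|\Omega|)$ time.

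At the end we multiply each accumulator by $\Delta_\varphi\Gamma_1$ and add the result to the output. There are $2^{16e}L\,|\Omega|/16^e$ accumulators and each costs $O(16^e\,8^e)$ time. The hashes and sign patterns do not depend on $y'$, and computing them takes $O(|Z|^L s\,|\Phi|\,eD)$ time.
\end{proof}

\begin{lemma}\label{lem:multiplier}
For every fixed integer $k\ge1$ and all large $n$ there is a deterministic $(a,r,g,\Lambda)$-multiplier with $g \ge (\log n)^{k/2}$, $r \le (\log n)^{O(1)}$ and $a,\Lambda = n^{o(1)}$.
\end{lemma}
\begin{proof}
Put $L = \lceil\sqrt{\log n}\,\rceil$ and $g = L^k$. Start with $\phi_0 = 2$ and $D_0 = 1$. For $i=1,\dots,k$, let $e_i$ be the least even integer with $2^{e_i} \ge g\,\phi_{i-1}$, and put
\[
\phi_i = 16^{e_i}L\,\phi_{i-1}, \qquad D_i = 16e_iD_{i-1}, \qquad Z_i = [16]^{e_i}.
\]
As $k$ is constant, each $\phi_i$ is at most $(\log n)^{O(1)}$, each $e_i$ is $O(\log\log n)$, and each $D_i$ is at most $(\log\log n)^{O(1)}$. Let $r = 2^{20e_k}Lg$ and index the rows of the matrix by $Z_1^L\times\dots\times Z_k^L\times[2^L]$. The number of rows is $a = 2^{O(\sqrt{\log n}\,\log\log n)}$, and $a\ge r$ for large $n$.

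We compute modulo a prime between $r$ and $2r$, which determines the integer product. Since $v_j = (1-(-1)^{v_j})/2$ for $v_j\in\{0,1\}$, the product $Mv$ is a character sum over the group $\FF_2$ with $r$ slots and two characters. Apply Lemma~\ref{lem:step} for $k$ rounds, with $e = e_i$ in round $i$, each time to all the sums produced by the previous round. After round $i$ each sum has $r/L^i$ slots, group $\FF_2^{D_i}$ and at most $\phi_i$ characters. There are at most $a/2^L$ sums, and together they have $a$ rows. Round $i$ therefore contributes
\[
O\Big(a\cdot\big(2^{-e_i}\phi_{i-1}\,r + 2^{20e_i}L\big) + \frac{a}{2^L}\cdot r\,\phi_{i-1}e_iD_{i-1}\Big) = O(ar/g)
\]
to the evaluation time. Here we used the choices of $e_i$ and $r$, and that $2^L$ exceeds every fixed power of $\log n$.

After the last round we tabulate, for each row and each of its $r/g$ slots, the contribution of all $2^{D_k} = n^{o(1)}$ possible inputs. Evaluating the remaining sums takes $ar/g$ lookups. All the preprocessing takes $n^{o(1)}$ time.
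\end{proof}

\begin{theorem}\label{thm:uncond}
Fix $\eta>0$ and $c>0$, and let $m \le n^{1-\eta}$. Then \DIP and \DEM over polynomial-size alphabets, and \DHD over a fixed alphabet, can be solved deterministically in $O(\sqrt{n}/\log^c n)$ amortised time, with an additive term of $O(n^{1+\eta})$ for initialisation. Both strings may be updated.
\end{theorem}
\begin{proof}
For fixed $k$, the multiplier of Lemma~\ref{lem:multiplier} has $g \ge r^{\gamma}$ for some constant $\gamma>0$. It also has $a,\Lambda\le n^{\sigma}$ for every fixed $\sigma>0$ once $n$ is large. Theorem~\ref{thm:transfer} and Corollary~\ref{cor:strings} give amortised time $\Ot(\sqrt{n}/(\log n)^{k/8})$. The power of $\log n$ hidden by $\Ot$ does not depend on $k$, so it suffices to take $k$ large enough.
\end{proof}

\section{Lower bounds and equivalences}
We finish by combining Theorem~\ref{thm:transfer} with reductions in the opposite direction. These are essentially the reductions of~\cite{CGLS:2018}, adapted to long texts and to our notion of amortised time.

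\begin{theorem}\label{thm:equiv}
Fix $1/2\le\alpha<1$ and let $m = \lceil n^{\alpha}\rceil$. The following statements are equivalent, where in each of them $\eps$ stands for some positive constant.
\begin{enumerate}[(a)]
\item Counting \OMv can be solved in $O(r^{3-\eps})$ total time.
\item \DIP over polynomial-size alphabets can be solved in $O(n^{1/2-\eps})$ amortised time.
\item \DIP over $\{0,1\}$, with updates only to the pattern, can be solved in $O(n^{1/2-\eps})$ amortised time.
\item \DHD over a given fixed alphabet with at least two letters can be solved in $O(n^{1/2-\eps})$ amortised time.
\end{enumerate}
The corresponding statements for parity \OMv, \DIP modulo $2$, and \DHD modulo $2$ over a ternary alphabet are also equivalent. Finally, (a) implies $O(n^{1/2-\eps})$ amortised time for \DEM, which in turn implies $O(r^{3-\eps})$ time for Boolean \OMv.
\end{theorem}
\begin{proof}
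Assume (a), with $\eps\le1$. Restarting the \OMv algorithm after every $r$ vectors gives an $(r,r,r^{\eps},r^3)$-multiplier. Apply Theorem~\ref{thm:transfer} with $\eta = (1-\alpha)/2$, $\gamma=\eps$ and $r = \lfloor n^{\sigma/3}\rfloor$. This solves \DIP in $\Ot(n^{1/2-\eps\sigma/12})$ amortised time, which proves (b) and hence (c). Corollary~\ref{cor:strings} gives (d) and the bound for \DEM. The same argument with a parity multiplier gives the upper bounds modulo $2$.

For the converses, first note that a data structure for lengths $n$ and $m$ also handles any shorter pattern together with any text of length at most $n-m$. We pad the text arbitrarily, and pad the pattern with zeros, or with wildcards in the case of \DEM. For \DHD the padding contributes the number of non-zero letters in an interval of the text. A binary tree of counters maintains such numbers in $O(\log n)$ time per operation.

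Statement (d) implies (c), because the inner product of two binary strings is half the difference between their total number of ones and their Hamming distance. So assume (c), with total time $O(n^{c}+q\,n^{1/2-\eps})$ for $q$ operations, where $c\ge1$ and $\eps\le1/2$. Given an $s\times s$ matrix, take $n = 4s^2$. For large $s$ we have $m\ge2s$ and $n-m\ge2s^2$. Let the text be the concatenation of the rows of the matrix. To multiply by a vector, write it into a pattern of length $s$ with $s$ updates and query the starting position of each row. The first $q$ vectors take $O(s^{2c}+q\,s^{2-2\eps})$ time.

Now cut an $r\times r$ instance of \OMv into $s\times s$ submatrices, where $s = \lceil r^{1/(2c)}\rceil$, and treat each of them in this way. The total time for $r$ vectors is
\[
\lceil r/s\rceil^2\cdot O\big(s^{2c}+r\,s^{2-2\eps}\big) = O\big(r^{3-\eps/c}\big),
\]
which proves (a).

The same reduction solves parity \OMv using \DIP modulo $2$. To use \DHD modulo $2$ instead, we apply the encoding of~\cite{CGLS:2018}. It replaces $0$ and $1$ by $01$ and $22$ in the pattern, and by $02$ and $11$ in the text. Two aligned letters then contribute distance $2$ if both are $1$, and distance $1$ otherwise. The lengths double, which the choice of $n$ allows. For \DEM, the pattern has the letter $0$ where the vector has a $1$, and wildcards elsewhere. It matches a row exactly when the Boolean product of that row and the vector is $0$.
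\end{proof}

All the reductions are deterministic, and the matrices and vectors that they pass to a multiplier depend only on the sequence of updates. Theorem~\ref{thm:equiv} therefore holds both for deterministic algorithms and, after reducing the error by repetition, for randomised algorithms against an oblivious adversary. Whether the equivalence, or any superpolylogarithmic saving, extends to $n = O(m)$ is left open.

\end{document}
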